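\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Coh}{\mathrm{Coh}}
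\newcommand{\Cohqc}{\mathrm{Coh}^{\mathrm{qc}}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\IndCoh}{\mathrm{IndCoh}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\Es}{\mathrm{Eis}^{\mathrm{spec}}}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The categorical local Langlands conjecture for $\GL_n$, by weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hansen and Mann showed that the categorical local Langlands conjecture for $\GL_n$ follows from the compatibility of the enhanced Whittaker coefficient $c_\psi$ with Eisenstein series. We give a short proof of their theorem, by checking directly that $c_\psi$ is fully faithful on compact sheaves. For maps into a non-basic stratum of $\Bun_G$, this comes down to an estimate on $\Gm$-weights and the Cauchy--Schwarz inequality. Hecke operators then reduce everything else to the supercuspidal blocks of $\GL_n(F)$.

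The argument does not use coherent Springer theory, cuspidal coherent sheaves, the spectral geometric lemma, admissible duality, or the Kottwitz conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $F$ be a finite extension of $\Q_p$, let $k=\overline{\Q}_\ell$ with $\ell\neq p$, and let $G$ be $\GL_n$ or one of its standard Levi subgroups. Fargues and Scholze \cite{FS} conjecture that the following two $k$-linear categories are equivalent.
\begin{itemize}
\item The automorphic category is $\D(\Bun_G)$, the sheaves on the stack of $G$-bundles on the Fargues--Fontaine curve. Extension by zero from the trivial bundle gives an embedding $i_{1!}$ of the derived category $\D(G(F))$ of smooth representations.
\item The spectral category is $\IndCoh(\Par_G)$, where $\Par_G$ is the stack of $L$-parameters. It is the ind-completion of the category $\Cohqc(\Par_G)$ of bounded coherent complexes with quasicompact support.
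\end{itemize}
They also construct an action $*$ of $\QCoh(\Par_G)$ on $\D(\Bun_G)$. Choose a nondegenerate character $\psi$ of the upper triangular unipotent subgroup of $\GL_n(F)$, and let $W_\psi$ be the compact induction to $G(F)$ of its restriction to $G$. Following \cite{HM}, define
\[
a_\psi\colon \QCoh(\Par_G)\to\D(\Bun_G),\qquad a_\psi(\cF)=\cF* i_{1!}W_\psi,
\]
and let $c_\psi$ be the right adjoint of $a_\psi$. We write $c_G$ for $c_\psi$ to display the group.

A standard parabolic $P=MU\subset G$, with opposite $P^-$, gives a geometric Eisenstein functor $\Eis_{P^-!}$ \cite{HHS}. It also gives maps of derived stacks
\[
\Par_M\xleftarrow{\ \qq\ }\Par_P\xrightarrow{\ \pp\ }\Par_G
\]
and a functor $\Es_P=\pp_*\qq^*$ on quasicoherent sheaves. Our goal is a new proof of the main theorem of Hansen and Mann \cite[Theorems 1.1.1 and 7.0.1]{HM}.

\begin{thm}\label{thm:main}
Assume the following.
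\begin{itemize}
\item[\textup{(Eis)}] For each standard Levi $G\subseteq\GL_n$ and each standard parabolic $P=MU\subset G$, the functors $c_G\circ\Eis_{P^-!}$ and $\Es_P\circ\, c_M$ from $\D(\Bun_M)^\omega$ to $\QCoh(\Par_G)$ are isomorphic.
\end{itemize}
Then for $G=\GL_n$, and for each of its standard Levi subgroups, $c_\psi$ restricts to an equivalence
\[
\D(\Bun_G)^\omega\xrightarrow{\ \sim\ }\Cohqc(\Par_G).
\]
Its ind-extension $\mathbf L_\psi\colon\D(\Bun_G)\xrightarrow{\sim}\IndCoh(\Par_G)$ is $\QCoh(\Par_G)$-linear and sends $i_{1!}W_\psi$ to $\cO_{\Par_G}$.
\end{thm}

The hypothesis is \cite[Conjecture 1.6.2]{HM} for these groups. As there, it is assumed and not proved.

\subsection{Summary of the proof}

We use induction on Levi subgroups. Call a compact sheaf $B$ \emph{good} if
\[
\RHom(A,B)\to\RHom(c_\psi A,c_\psi B)
\]
is an isomorphism for all compact $A$. Most of the proof consists of showing that every $B$ is good.

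\subsubsection*{Step 1: Weights}
The stack $\Par_G$ is the zero locus of a section of a vector bundle on a smooth stack. We measure a coherent sheaf by the lowest $\Gm$-weights in the fibers of its pushforward to that stack. Bounding these weights by a rational character $\delta$ defines a \emph{window} $\cW_G(\delta)\subset\Cohqc(\Par_G)$. We prove that Eisenstein series built from windows satisfy the orthogonality relations familiar from the strata of $\Bun_G$.

\subsubsection*{Step 2: Non-basic strata}
Let $b$ be a non-basic point of degree zero. By (Eis) and induction, $c_\psi(i_{b!}\Pi)$ is an Eisenstein series built from a window, and $\delta$ is the slope vector of $b$. Step 1 then shows that $i_{b!}\Pi$ is good.

\subsubsection*{Step 3: Hecke operators}
Good sheaves are stable under cones, retracts and Hecke operators. A parabolic induction is the stalk at the trivial bundle of a Hecke translate of some non-basic $i_{b!}\Pi$, so it is good. The supercuspidal blocks of $G(F)$ are handled by the local Langlands correspondence. This covers the degree zero component, and Hecke operators reach all the others.

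\subsubsection*{Step 4: Conclusion}
Essential surjectivity follows from (Eis) and induction, because Eisenstein series and the irreducible locus generate $\Cohqc(\Par_G)$.

\subsection{Relation to earlier work}

The proof in \cite{HM} studies the right adjoint $\mathbf R_\psi$ of $\mathbf L_\psi$. A spectral geometric lemma shows that $\mathbf R_\psi$ preserves compact objects. Admissible duality and a duality theorem for the spectral action reduce its full faithfulness to a computation of $c_\psi(i_{1!}W_\psi)$, which is done using coherent Springer theory \cite{BCHN}. Conservativity of $\mathbf L_\psi$ is then deduced from the theory of cuspidal sheaves \cite{BMK}. The construction of $\mathbf L_\psi$ also uses the Kottwitz conjecture \cite{HKW}. None of these ingredients appears below.

We do take from \cite{HM} the framework and the inductive construction of $\mathbf L_\psi$. Their conservativity argument already uses Hecke operators to move between components, and to move from the trivial bundle to non-basic strata. What is new here, as far as we know, is that full faithfulness needs to be checked only against non-basic strata and supercuspidals.

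The spectral results are not new. Windows of this kind go back to \v Spenko and Van den Bergh \cite{SVdB}, and were developed by Halpern-Leistner and Sam \cite{HLS} and by P\u adurariu and Toda \cite{PT}. Bu, P\u adurariu and Toda \cite{BPT} construct semiorthogonal decompositions of this type on general quasi-smooth stacks, ordered by a norm. Bertoloni Meli and Koshikawa \cite{BMK} construct the decomposition of $\IndCoh(\Par_G)$ indexed by the Kottwitz set, and note that it can essentially be derived from \cite{BPT}. Theorem~\ref{thm:orth} is in substance the orthogonality half of these results. We prove it from scratch, with weight estimates in the style of Teleman \cite{Tel} and Halpern-Leistner \cite{HL}. Proposition~\ref{prop:gen} is due to Takaya \cite{Tak}, and we include a proof by the method of Arinkin and Gaitsgory \cite{AG}.

The other inputs are standard facts about $\Bun_G$ and $\Par_G$ \cite{FS,HHS,Zhu}, and about representations of $\GL_n(F)$. They are stated where they are used. We do not address the results of \cite{HM} on other groups.

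\subsection{Notation and conventions}

All functors and zero loci are derived. Unless we say otherwise, \emph{generate} means generate under shifts, cones and retracts. On $\Bun_G$ we use the sheaf theory of \cite{HHS}.

We identify $\hat G$ with the same block diagonal group over $k$. Characters and cocharacters of its diagonal torus are vectors in $\Z^n$, with the standard inner product $\langle\,,\rangle$ and norm $|\cdot|$. The Weyl group is $S_G$. Standard parabolics are upper triangular. A dominant cocharacter $\lambda$ defines a standard parabolic $P_\lambda=M_\lambda U_\lambda$, whose Lie algebra is the sum of the nonnegative weight spaces.

For a standard Levi $M$, let $X_M\subset\Q^n$ be the space of vectors that are constant on the blocks of $M$. An element of $X_M$ is \emph{strictly $P$-dominant} if it pairs positively with all roots of $U$, and \emph{strictly $P$-antidominant} if it pairs negatively with them.

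A character of $Z(\hat M)$ extends uniquely to an element of $X_M$. We label the components of $\Bun_M$ by these same elements: degree $d_j$ on a block of size $n_j$ gives the entry $d_j/n_j$. We call this label the \emph{slope} of the component. As in \cite[\S5.1]{HM}, the spectral action is normalized so that the Hecke operator of a representation with central character $\delta$ adds $\delta$ to the slope.\footnote{The other sign would contradict (Eis) for $\GL_2$. If $b$ is the bundle $\cO(-1)\oplus\cO(1)$, then $R\Gamma(c_\psi i_{b!}\Pi)=\RHom(i_{1!}W_\psi,i_{b!}\Pi)=0$. But the Eisenstein series of the skyscraper of weight $(1,-1)$ at the trivial parameter has cohomology $R\Gamma(W_F,k)^\vee[-1]\ne0$.}

\section{Spectral results}

This section is independent of (Eis). We drop the hats, so that $G$, $P$, $M$ and $U$ are groups over $k$. The letter $H$ stands for any of $G$, $P$, $M$. Its Lie algebra $\mathfrak h$ is an algebra of matrices with unit group $H$.

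\subsection{The stack of parameters as a zero locus}

Let $q_F$ be the cardinality of the residue field and let $I_F^+$ be the wild inertia group. A Frobenius lift $\sigma$ and a generator $\tau$ of tame inertia generate a dense subgroup
\[
\Delta=\langle\sigma,\tau\mid\sigma\tau\sigma^{-1}=\tau^{q_F}\rangle\subset W_F/I_F^+ .
\]
Let $K\subset I_F^+$ be an open subgroup that is normal in $W_F$. Put $Q=I_F^+/K$, and let $\Gamma$ be the preimage of $\Delta$ in $W_F/K$. As $K$ shrinks, the derived mapping stacks $\Map(B\Gamma,BH)$ exhaust $\Par_H$ by open and closed substacks \cite[\S3.1]{Zhu}. These substacks correspond to each other under taking preimages by $\pp$ and $\qq$. In each argument we take $K$ small enough for the sheaves involved, and simply write $\Par_H$ for $\Map(B\Gamma,BH)$.

Let $\Phi$ be the free group on $\sigma$ and $\tau$, and set $\widetilde\Gamma=\Gamma\times_\Delta\Phi\cong Q\rtimes\Phi$. The element $r=(1,\sigma\tau\sigma^{-1}\tau^{-q_F})$ commutes with $Q$. Define
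\[
Y_H=\Hom(\widetilde\Gamma,H),\qquad\cY_H=Y_H/H .
\]
Let $E_H$ be the vector bundle on $\cY_H$ whose fiber at $\phi$ is $\mathfrak h^{\phi(Q)}$. On $\cY_P$ we have a subbundle $E_P\subset E_G$ and an exact sequence $0\to E_U\to E_P\to E_M\to0$, where $E_U$ has fiber $\mathfrak u^{\phi(Q)}$.

\begin{lem}\label{lem:model}
The scheme $Y_H$ is smooth and affine, and the tangent complex of $\cY_H$ is $[E_H\to E_H^{\oplus2}]$ in degrees $-1$ and $0$. Functorially in $H$, the natural map $\iota\colon\Par_H\to\cY_H$ is the inclusion of the zero locus of the section $\phi\mapsto\phi(r)-1$ of $E_H$.
\end{lem}

\begin{proof}
The tangent complex of $\Map(B\widetilde\Gamma,BH)$ is $R\Gamma(\widetilde\Gamma,\mathfrak h)[1]=R\Gamma(\Phi,\mathfrak h^Q)[1]$. This has the stated form, so the mapping stack is smooth and equals $\cY_H$.

The presentation complex of $\Delta$ is aspherical, since $\Delta$ is an HNN extension of $\Z$. The space $B\Gamma$ fibers over it with fiber $BQ$. So $B\Gamma$ is obtained from $B\widetilde\Gamma$ by attaching $D^2\times BQ$ along $S^1\times BQ=B(r^{\Z}\times Q)$, and
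\[
\Par_H=\cY_H\times_{\Map(B(\Z\times Q),BH)}\Map(BQ,BH).
\]
The stack $\Map(B(\Z\times Q),BH)$ classifies a representation of $Q$ together with an automorphism $z$. The map $z\mapsto z-1$ embeds it as an open substack of the vector bundle $\mathfrak h^Q$ over $\Map(BQ,BH)$, and $z=1$ is the zero section.
\end{proof}

We will use the following consequences. The map $\cY_P\to\cY_M$ is smooth, so $\qq$ is quasi-smooth. The map $\cY_P\to\cY_G$ factors as
\begin{equation}\label{eq:factor}
Y_P/P\xrightarrow{\ j\ }Y_G/P\longrightarrow Y_G/G,
\end{equation}
a regular closed immersion followed by a $G/P$-bundle. So $\pp$ is proper, and $\Es_P$ preserves $\Cohqc$. The normal bundle $N_j$ of $j$ has the class
\begin{equation}\label{eq:normal}
[N_j]=[\mathfrak g/\mathfrak p]+[E_G/E_P].
\end{equation}
Finally, the dualizing complex of $\cY_H$ is $\det E_H^\vee[\rk E_H]$, so that of $\Par_H$ is $\cO$. Grothendieck duality $\mathbf D$ is therefore duality into $\cO$. It commutes with $\pp_*$ and with $\qq^*$, hence with $\Es_P$.

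\subsection{Weights}

For a complex $C$ of representations of $\Gm$, let $\min C$ be the infimum of the weights in its cohomology. It is $+\infty$ if $C$ is acyclic. For a finite-dimensional representation $N$, let $\nu(N)\ge0$ be minus the sum of its negative weights, counted with multiplicity. Then $\nu$ is additive and $\min\bigwedge^\bullet N=-\nu(N)$.

\begin{defn}
A \emph{graded point} of $\Par_H$ is a pair $x=(\phi,\lambda)$, where $\phi\colon\Gamma\to H(k)$ is a parameter and $\lambda$ is a cocharacter of its centralizer in $H$. For $\cF\in\QCoh(\Par_H)$, let $\cF[x]$ be the fiber of $\iota_*\cF$ at $\phi$, graded by $\lambda$. Set
\[
\wt_x(\cF)=\min\cF[x]+\nu(E_H^\vee),
\]
where $E_H$ is evaluated at $x$.
\end{defn}

Fix a dominant $\lambda$, and let $P=P_\lambda$ and $M=M_\lambda$. By a \emph{$\lambda$-point} we mean a graded point $(\phi,\lambda)$ of $\Par_G$. Its parameter takes values in $M$, so it is also a graded point of $\Par_M$ and of $\Par_P$. At a $\lambda$-point, $E_U$ has positive weights, $E_M$ has weight zero, and $E_G/E_P$ has negative weights. Hence
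\begin{equation}\label{eq:nu}
\nu(E_G^\vee)=\nu(E_P^\vee)=\text{the weight of }\det E_U .
\end{equation}

We now follow $\wt_x$ through pullback, pushforward and $\RHom$.

\begin{lem}\label{lem:pull}
\leavevmode
\begin{enumerate}[(i)]
\item For any $P$, any graded point $y$ of $\Par_P$ and any $\cF\in\Coh(\Par_M)$, we have $\wt_y(\qq^*\cF)=\wt_{\qq(y)}(\cF)$.
\item Let $P=P_\lambda$, let $x$ be a $\lambda$-point, and let $\cG\in\Coh(\Par_G)$. If $\min\cG[x]\ge m$, then $\cG[x]\to(\pp^*\cG)[x]$ is an isomorphism in weights $\le m$. In particular $\wt_x(\pp^*\cG)=\wt_x(\cG)$.
\end{enumerate}
\end{lem}

\begin{proof}
The fiber of $\iota$ over a parameter is the spectrum of the exterior algebra $\Lambda_H=\Sym(E_H^\vee[1])$. So the fibers $(-)[x]$ are $\Lambda_H$-modules. On these modules, $\qq^*$ and $\pp^*$ are base change along $\Lambda_M\to\Lambda_P$ and $\Lambda_G\to\Lambda_P$.

In (i) we get $(\qq^*\cF)[y]\cong\cF[\qq(y)]\otimes\Sym(E_U^\vee[1])$. The second factor lowers the minimum by $\nu(E_U^\vee)=\nu(E_P^\vee)-\nu(E_M^\vee)$, as required.

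In (ii), write $\Lambda_G=\Lambda_P\otimes\Lambda'$ with $\Lambda'=\Sym((E_G/E_P)^\vee[1])$. Then $(\pp^*\cG)[x]=\cG[x]\otimes_{\Lambda'}k$. The augmentation ideal of $\Lambda'$ has positive weights, so all terms of the bar complex after $\cG[x]$ have weights $>m$. The last assertion follows from \eqref{eq:nu}.
\end{proof}

\begin{lem}\label{lem:BB}
Let $\Gm$ act on $Z=G/P$ through a cocharacter $\lambda$, and let $\cK$ be an equivariant perfect complex on $Z$. Suppose that
\[
\min\cK_z+\nu(T_z^*Z)\ge m
\]
at every fixed point $z$. Then $\min R\Gamma(Z,\cK)\ge m$. Suppose in addition that $P=P_\lambda$, and that the inequality is strict at every fixed point other than the base point $e$. Then $R\Gamma(Z,\cK)\to\cK_e$ is an isomorphism in weights $\le m$.
\end{lem}

\begin{proof}
For a component $Z_0$ of the fixed locus, let $S\to Z_0$ be the Bia\l ynicki-Birula stratum along which the tangent weights are $\le0$. It is an affine bundle, and the ideal of $Z_0$ in $S$ has positive weights. Let $\cK'$ be an equivariant perfect complex on $S$ whose fibers on $Z_0$ have weights $\ge m'$. Filter $R\Gamma(S,\cK')$ by the powers of this ideal; the filtration is finite in each weight. We find that $R\Gamma(S,\cK')$ has weights $\ge m'$, and that restriction to $Z_0$ is an isomorphism in weight $m'$.

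These strata filter $R\Gamma(Z,\cK)$, with graded pieces the local cohomology complexes $R\Gamma_S(\cK)$. Let $N$ be the normal bundle of $S$. Then $R\Gamma_S(\cK)$ has an exhaustive filtration with graded pieces
\[
R\Gamma(S,\cK\otimes\det N\otimes\Sym^iN)[-\rk N],\qquad i\ge0 .
\]
At $z\in Z_0$ the weights of $N$ are positive, and $\det N$ has weight $\nu(T_z^*Z)$. So $R\Gamma_S(\cK)$ has weights $\ge m$, which is the first claim.

If $P=P_\lambda$, then $T_eZ=\mathfrak g/\mathfrak p$ has negative weights. So $e$ is an isolated fixed point and its stratum is open. Under the additional hypothesis the other strata contribute only weights $>m$, and the second claim follows.
\end{proof}

\begin{lem}\label{lem:push}
Let $\cH\in\Coh(\Par_P)$, and let $x=(\phi,\lambda)$ be a graded point of $\Par_G$. Suppose that $\wt_y(\cH)\ge v$ for all graded points $y$ of $\Par_P$ above $x$.
\begin{enumerate}[(i)]
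\item We have $\wt_x(\pp_*\cH)\ge v$.
\item Suppose that $P=P_\lambda$, and that the inequality is strict except possibly at the tautological lift of $x$. Then the natural map $(\pp_*\cH)[x]\to\cH[x]$ is an isomorphism in weights $\le v-\nu(E_G^\vee)$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the factorization \eqref{eq:factor}. The complex $j_*\iota_*\cH$ is perfect, as $Y_G$ is smooth. Let $\cK$ be its restriction to the fiber $Z=G/P$ over $\phi$. By base change, $(\pp_*\cH)[x]=R\Gamma(Z,\cK)$.

A fixed point $z\in Z$ with $\cK_z\ne0$ is a graded point $y$ of $\Par_P$ above $x$. The fiber $\cK_z$ then has a finite filtration with graded pieces $\cH[y]\otimes\bigwedge^iN_j^\vee[i]$. By \eqref{eq:normal} we have $\nu(N_j^\vee)=\nu(T_z^*Z)+\nu(E_G^\vee)-\nu(E_P^\vee)$, and therefore
\[
\min\cK_z+\nu(T_z^*Z)\ \ge\ \wt_y(\cH)-\nu(E_G^\vee).
\]
Lemma~\ref{lem:BB} with $m=v-\nu(E_G^\vee)$ gives (i). In case (ii) it also shows that $R\Gamma(Z,\cK)\to\cK_e$ is an isomorphism in weights $\le m$. The same holds for $\cK_e\to\cH[x]$, because $N_j^\vee$ has positive weights at $e$ and $\min\cH[x]\ge m$ by \eqref{eq:nu}.
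\end{proof}

Since $\lambda$ is central in $M_\lambda$, sheaves on $\Par_{M_\lambda}$ decompose according to their $\lambda$-weight.

\begin{lem}\label{lem:hom}
Let $P=P_\lambda$ and $M=M_\lambda$.
\begin{enumerate}[(i)]
\item The functor $\qq^*$ is fully faithful on coherent sheaves of any fixed $\lambda$-weight $v$.
\item Let $\cH\in\QCoh(\Par_P)$ be bounded above with coherent cohomology. Let $u$ be the infimum of $\wt_x(\cH)$ over all $\lambda$-points $x$. Then $\RHom(\cH,\qq^*\cF)=0$ for every $\cF\in\Coh(\Par_M)$ of $\lambda$-weight $v<u$. If $u$ is finite, then $\RHom(\cH,\qq^*\cF)\ne0$ for some $\cF\in\Coh(\Par_M)$ of $\lambda$-weight $u$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with an algebraic remark. Let $R$ be a connective commutative dg algebra with an action of $P$ whose $\lambda$-weights are $\le0$. Its weight zero part $R_0$ is an $M$-equivariant quotient of $R$. Let $A$ and $B$ be $P$-equivariant $R$-modules. Suppose that $\bar A=A\otimes_RR_0$ has weights $\ge v$ and that $B$ has weights $\le v$. We claim that the natural map on equivariant $\RHom$'s is an isomorphism
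\begin{equation}\label{eq:baric}
\RHom_R^P(A,B)\xrightarrow{\ \sim\ }\RHom_{R_0}^M(\bar A,B_v).
\end{equation}
As an $M$-equivariant module, $B$ is complete for its filtration by weight, and $R$ acts on each graded piece $B_i$ through $R_0$. The complex $\RHom_R^M(A,B_i)=\RHom_{R_0}^M(\bar A,B_i)$ vanishes for $i<v$. This proves \eqref{eq:baric} with $M$ in place of $P$. Since $\mathfrak u^\vee$ has negative weights, it also shows that $\RHom_R^M(A,B\otimes\bigwedge^i\mathfrak u^\vee)=0$ for $i>0$. The de Rham complex of the affine space $P/M$ computes $\RHom_R^P(A,B)$ by a finite complex with terms $\RHom_R^M(A,B\otimes\bigwedge^i\mathfrak u^\vee)$. This proves the claim.

Conjugation by $\lambda$ contracts $Y_P$ onto $Y_M$. So $\cO(Y_P)$ has weights $\le0$, with weight zero part $\cO(Y_M)$. Likewise the sections of $E_P^\vee$ have weights $\le0$, with weight zero part the sections of $E_M^\vee$.

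For (i), let $R$ be the Koszul algebra over $\cO(Y_P)$ that defines $\Par_P$. Then $R_0$ is the Koszul algebra that defines $\Par_M$. With $A=\qq^*\cF'$ and $B=\qq^*\cF$, the map \eqref{eq:baric} is an isomorphism which is left inverse to the map induced by $\qq^*$.

For (ii), factor $\qq$ as
\[
\Par_P\xrightarrow{\ \kappa\ }\cY_P\times_{\cY_M}\Par_M\xrightarrow{\ \qq'\ }\Par_M .
\]
The middle stack is $\operatorname{Spec}(R)/P$ for an algebra $R$ as above, and again $R_0$ defines $\Par_M$. The map $\kappa$ is the zero locus of a section of $E_U$, so $\kappa^!=\kappa^*\otimes\det E_U[-\rk E_U]$. Hence
\[
\RHom(\cH,\qq^*\cF)=\RHom^P_R(A,\qq'^*\cF),\qquad A=\kappa_*\cH\otimes\det E_U[-\rk E_U].
\]
The complex $\bar A$ on $\Par_M$ is bounded above with coherent cohomology. At a $\lambda$-point $x$, base change gives $\bar A[x]=\cH[x]\otimes\det E_U[-\rk E_U]$. So $\min\bar A[x]=\wt_x(\cH)$ by \eqref{eq:nu}. By Nakayama's lemma, the infimum of the $\lambda$-weights of $\bar A$ is $u$. For $\cF$ of weight $v\le u$, formula \eqref{eq:baric} now reads
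\[
\RHom(\cH,\qq^*\cF)=\RHom(\bar A_v,\cF).
\]
This is zero if $v<u$. If $v=u$, it is nonzero when $\cF$ is the top cohomology sheaf of $\bar A_u$.
\end{proof}

\subsection{Windows}

\begin{defn}
For $\delta\in X_G$, the \emph{window} $\cW_G(\delta)$ is the full subcategory of those $\cF\in\Cohqc(\Par_G)$ such that
\[
\wt_x(\cF)\ge\langle\lambda,\delta\rangle\quad\text{for every graded point }x=(\phi,\lambda).
\]
\end{defn}

This is a thick subcategory. If $\lambda$ is central, then applying the condition to $\pm\lambda$ shows that its objects have $\lambda$-weight exactly $\langle\lambda,\delta\rangle$. Grothendieck duality for $\iota$ gives $(\mathbf D\cF)[x]=\cF[x]^\vee\otimes\det E_G^\vee[\rk E_G]$. It follows that $\wt_{(\phi,\lambda)}(\mathbf D\cF)=\wt_{(\phi,-\lambda)}(\cF)$, so
\begin{equation}\label{eq:dual}
\mathbf D\,\cW_G(\delta)=\cW_G(-\delta).
\end{equation}

\begin{thm}\label{thm:orth}
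Let $P=MU$ and $P'=M'U'$ be standard parabolics of $G$, not necessarily proper. Let $\cF\in\cW_M(\delta)$ and $\cF'\in\cW_{M'}(\delta')$.
\begin{enumerate}[(i)]
\item If $\delta=0$, then $\Es_P\cF\in\cW_G(0)$.
\item If $\delta$ is strictly $P$-antidominant, $|\delta'|\le|\delta|$ and $\delta'\notin S_G\delta$, then $\RHom(\Es_{P'}\cF',\Es_P\cF)=0$.
\item If $\delta'$ is strictly $P'$-dominant and $|\delta'|>|\delta|$, then $\RHom(\Es_{P'}\cF',\Es_P\cF)=0$.
\item If $\delta$ is strictly $P$-antidominant, then $\Es_P$ is fully faithful on $\cW_M(\delta)$.
\end{enumerate}
\end{thm}

\begin{proof}
Every graded point of $\Par_G$ is conjugate to a $\lambda$-point $x$ with $\lambda$ dominant. The fixed locus of $\lambda$ in $G/P$ is the union of the subvarieties $M_\lambda wP/P$ for $w\in S_G$. A lift $y$ of $x$ that lies in $M_\lambda wP/P$ has cocharacter $w^{-1}\lambda$. Lemmas~\ref{lem:pull}(i) and~\ref{lem:push}(i) therefore give
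\begin{equation}\label{eq:est}
\wt_y(\qq^*\cF)\ge\langle\lambda,w\delta\rangle,\qquad
\wt_x(\Es_P\cF)\ge\min_{w\in S_G}\langle\lambda,w\delta\rangle .
\end{equation}
This proves (i).

For (ii) and (iv), choose an integer $d>0$ such that $\lambda=-d\delta$ is integral. Then $P=P_\lambda$, and $\cF$ has $\lambda$-weight $v=-d|\delta|^2$. If $|\delta'|\le|\delta|$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\langle\lambda,w\delta'\rangle\ge v,\quad\text{with equality only if }w\delta'=\delta .
\end{equation}

In case (ii), put $\cG=\Es_{P'}\cF'$. By Lemma~\ref{lem:pull}(ii), \eqref{eq:est} and \eqref{eq:CS}, we have $\wt_x(\pp^*\cG)=\wt_x(\cG)>v$ at all $\lambda$-points. Lemma~\ref{lem:hom}(ii) gives $\RHom(\cG,\pp_*\qq^*\cF)=\RHom(\pp^*\cG,\qq^*\cF)=0$.

Part (iii) follows from (ii) by \eqref{eq:dual}, because $\mathbf D$ commutes with Eisenstein series.

For (iv), let $\cF'\in\cW_M(\delta)$ and $\cH=\qq^*\cF'$. Let $x$ be a $\lambda$-point and put $m=v-\nu(E_G^\vee)$. The stabilizer of $\delta$ in $S_G$ is $S_M$. So \eqref{eq:est} and \eqref{eq:CS} show that $\cH$ satisfies the hypotheses of both parts of Lemma~\ref{lem:push}. Consider the maps
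\[
(\pp_*\cH)[x]\to(\pp^*\pp_*\cH)[x]\to\cH[x].
\]
The composite is an isomorphism in weights $\le m$ by Lemma~\ref{lem:push}(ii). So is the first map, by Lemmas~\ref{lem:push}(i) and~\ref{lem:pull}(ii). Hence the cone of the counit $\pp^*\pp_*\cH\to\cH$ has $\wt_x>v$ at every $\lambda$-point. By the two parts of Lemma~\ref{lem:hom}, both arrows in
\[
\RHom(\cF',\cF)\to\RHom(\cH,\qq^*\cF)\to\RHom(\pp^*\pp_*\cH,\qq^*\cF)=\RHom(\Es_P\cF',\Es_P\cF)
\]
are isomorphisms.
\end{proof}

The following converse lets us recognize objects of a window.

\begin{prop}\label{prop:crit}
Let $\delta\in X_G$ and $\cG\in\Cohqc(\Par_G)$. Suppose that $\RHom(\cG,\Es_{P_\lambda}\cF)=0$ whenever $\lambda$ is dominant and $\cF\in\Cohqc(\Par_{M_\lambda})$ has $\lambda$-weight less than $\langle\lambda,\delta\rangle$. Then $\cG\in\cW_G(\delta)$.
\end{prop}

\begin{proof}
Fix a dominant $\lambda$, and let $u$ be the infimum of $\wt_x(\cG)=\wt_x(\pp^*\cG)$ over all $\lambda$-points. Since $\iota_*\cG$ is perfect with quasicompact support, $u>-\infty$. If $u<\langle\lambda,\delta\rangle$, then Lemma~\ref{lem:hom}(ii) gives an $\cF$ of weight $u$ with $\RHom(\cG,\Es_{P_\lambda}\cF)\ne0$, contrary to the hypothesis.
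\end{proof}

\subsection{Generation}

Let $\Par_G^{\irr}$ be the locus of parameters that factor through no proper parabolic. It is open and closed \cite[\S X.2]{FS}. We need the following general theorem of Arinkin and Gaitsgory \cite[Theorem 7.8.2 and \S8.4]{AG}.
\begin{quote}
Let $f\colon Z'\to Z$ be a proper schematic map of quasi-smooth stacks of finite type over $k$, with affine diagonals. Suppose that for every $z\in Z(k)$ and $\xi\in H^{-1}(L_{Z,z})$ there is a point $z'$ above $z$ such that $\xi$ maps to zero in $H^{-1}(L_{Z',z'})$. Then the image under $f_*$ of $\QCoh(Z')\subset\IndCoh(Z')$ generates $\IndCoh(Z)$ under colimits.
\end{quote}

\begin{prop}[Takaya]\label{prop:gen}
The category $\Cohqc(\Par_G)$ is generated by $\Cohqc(\Par_G^{\irr})$ and the objects $\Es_P\cF$, where $P=MU$ is a proper standard parabolic and $\cF\in\Cohqc(\Par_M)$.
\end{prop}

\begin{proof}
Let $Z$ be a connected component consisting of reducible parameters. Let $Z'$ be the disjoint union of its preimages in the stacks $\Par_P$, for $P$ proper.

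The tangent complex of $\Par_H$ is $R\Gamma(W_F,\mathfrak h)[1]$. By local duality, $H^{-1}$ of the cotangent complex is $(\mathfrak h^\vee(1))^{W_F}$; see \cite[\S VIII.2]{FS} and \cite[\S3.1]{Zhu}. The trace form identifies $\mathfrak g^\vee\to\mathfrak p^\vee$ with $\mathfrak g\to\mathfrak g/\mathfrak u$. Given $\phi\in Z(k)$ and a map $\xi\colon\phi\to\phi(1)$, we must therefore find a reduction of $\phi$ to a proper parabolic with $\xi\in\mathfrak u$. If $\xi=0$, any reduction will do. Otherwise, $\xi$ is nilpotent because it is conjugate to $q_F\xi$, and the kernels of its powers form a suitable $W_F$-stable flag. So the theorem above applies.

The stack $\Par_P$ is the quotient of an affine derived scheme by $P$, in characteristic zero. So $\QCoh(\Par_P)$ is generated under colimits by the vector bundles attached to representations of $P$. These bundles are extensions of bundles pulled back from $\Par_M$. Thus the coherent sheaves $\Es_P\cF$ generate $\IndCoh(Z)$ under colimits. As $\Coh(Z)$ is the category of compact objects of $\IndCoh(Z)$ \cite{DG}, they generate $\Coh(Z)$.
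\end{proof}

\section{Automorphic results}

This section collects what we need about $\Bun_G$. It is also independent of (Eis).

\subsection{Strata and Eisenstein series}

For a point $b$ of $\Bun_G$, let $\delta_b\in\Q^n$ list the slopes of the bundle, in increasing order within each block of $G$. Write $b'\le b$ if $b'$ and $b$ lie in the same component and the Harder--Narasimhan polygon of $b'$ lies between that of $b$ and the straight line. The set $\{b'\le b\}$ is finite and open. Since the square of the norm is strictly convex,
\begin{equation}\label{eq:convex}
b'<b\quad\Longrightarrow\quad|\delta_{b'}|<|\delta_b| .
\end{equation}
We write $\Bun_G^0$ for the component of slope zero. Its only basic point is the trivial bundle $b=1$.

We use the following facts from \cite[\S VII.7]{FS} and \cite[\S\S1.3 and 2.2]{HHS}.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Sheaves on the stratum of $b$ form the category $\D(G_b(F))$. Extension by zero $i_{b!}$ is fully faithful. The functor $i_b^*$ has a left adjoint $i_{b\sharp}$, which satisfies $i_b^*i_{b\sharp}=\mathrm{id}$ and produces sheaves supported on $\{b'\le b\}$. All three functors preserve compact objects. The category $\D(\Bun_G)$ is compactly generated, and each compact $A$ is a finite successive extension of the sheaves $i_{b!}i_b^*A$.
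\end{enumerate}

Let $P_b=M_bU_b$ be the standard parabolic such that $\delta_b\in X_{M_b}$ is strictly $P_b$-antidominant. Let $\delta_b^\sharp$ be the decreasing rearrangement of $\delta_b$ within each block of $G$. Let $P_b^\sharp=M_b^\sharp U_b^\sharp$ be the standard parabolic such that $\delta_b^\sharp\in X_{M_b^\sharp}$ is strictly $P_b^\sharp$-dominant. For a Levi $M$, write $i^M_{\delta!}$ for extension by zero from the basic stratum of slope $\delta$ in $\Bun_M$. The next two facts are \cite[Theorem 1.2.1 and \S2.2, in particular Corollary 2.2.5]{HHS}.
\begin{enumerate}[label=(A\arabic*),resume]
\item\label{A2} The functor $\Eis_{P^-!}$ is pullback to $\Bun_{P^-}$, followed by an invertible twist and $!$-pushforward to $\Bun_G$. It preserves compact objects.
\item\label{A3} Up to a shift and a twist by a character, there are isomorphisms of functors
\[
i_{b!}\cong\Eis_{P_b^-!}\,i^{M_b}_{\delta_b!},\qquad
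i_{b\sharp}\cong\Eis_{(P_b^\sharp)^-!}\,i^{M_b^\sharp}_{\delta_b^\sharp!},\qquad
i_{1!}\Ind_{P^-(F)}^{G(F)}\cong\Eis_{P^-!}\,i^M_{1!}.
\]
\end{enumerate}
The middle formula is usually written with $\Eis_{P_b!}$. We have conjugated it by the longest Weyl element, which takes $P_b$ to $(P_b^\sharp)^-$.

Finally, we use one consequence of Bernstein's description of projective generators \cite{Ber}.
\begin{enumerate}[label=(A\arabic*),resume]
\item\label{A4} The category $\D(G(F))^\omega$ is generated by the compact objects of the supercuspidal blocks, together with the inductions $\Ind_{P^-(F)}^{G(F)}\Sigma$, where $P=MU$ is proper and $\Sigma\in\D(M(F))^\omega$.
\end{enumerate}

\begin{lem}\label{lem:generators}
For any real $\rho\ge0$, the compact sheaves on $\Bun_G^0$ are generated by the $i_{b!}\Pi$ with $|\delta_b|\le\rho$ and the $i_{b\sharp}\Pi$ with $|\delta_b|>\rho$. Here $b\in\Bun_G^0$ and $\Pi$ is compact.
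\end{lem}

\begin{proof}
By \ref{A1}, the fiber of $i_{b\sharp}\Pi\to i_{b!}\Pi$ is compact and supported on $\{b'<b\}$. Induction on $b$ shows that every $i_{b!}\Pi$ lies in the subcategory in question.
\end{proof}

\subsection{Hecke operators}

A representation $V$ of $\hat G$ defines a vector bundle on $\Par_G$, which acts on $\D(\Bun_G)$ by the Hecke operator $T_V$ \cite[\S X.1]{FS}. This operator preserves compact objects, and $T_{V^\vee}$ is its left and right adjoint. For $V\ne0$, the identity functor is a retract of $T_{V^\vee}T_V$. Choosing $V$ with a suitable central character, we see that
\begin{equation}\label{eq:move}
\text{\parbox{0.8\textwidth}{a thick subcategory of $\D(\Bun_G)^\omega$ that is stable under Hecke operators and contains all compact sheaves on $\Bun_G^0$ is the whole category.}}
\end{equation}

Since $a_\psi$ is $\QCoh(\Par_G)$-linear, its right adjoint is linear over the dualizable objects. In particular $c_\psi(T_VA)\cong V\otimes c_\psi(A)$, and $c_\psi$ commutes with the idempotents of $\cO(\Par_G)$.

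The sheaves on $\Par_G$ with central character $\delta$ are generated under colimits by the vector bundles $V$ with that central character. So $a_\psi$ takes them to sheaves on the component of slope $\delta$. By adjunction, $c_\psi$ takes sheaves on that component to sheaves with central character $\delta$. We say that $c_\psi$ \emph{respects the gradings}.

\begin{lem}[Fargues--Scholze]\label{lem:hecke}
Let $P=MU$ be a proper standard parabolic. There are a non-basic point $b\in\Bun_G^0$ with $G_b=M$, and a representation $V$ with trivial central character, such that
\[
i_1^*T_V\,i_{b!}\Sigma\cong\Ind_{P^-(F)}^{G(F)}\Sigma\qquad\text{for all }\Sigma\in\D(M(F)),
\]
up to a shift and a twist of $\Sigma$ by a character.
\end{lem}

\begin{proof}
Let $\mu\in\Z^n$ be minus the sum of the roots of $U$, and let $b$ be the bundle $\mathcal E=\bigoplus_i\cO(\mu_i)$. Take the irreducible $V$ whose Hecke correspondence consists of the modifications bounded by the type of the standard modification $\mathcal E\dashrightarrow\cO^n$.

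Consider the space of bundles isomorphic to $\mathcal E$ that are equipped with such a modification to $\cO^n$. It is computed in the proof of \cite[Corollary IX.7.3]{FS}. It is the single orbit $G(F)/P^-(F)$, and it lies in the open Schubert cell. The stabilizer $P^-(F)$ acts on the graded pieces of $\mathcal E$ through its quotient $M(F)$. On the open cell the Satake sheaf is constant up to shift, so the formula follows by base change.
\end{proof}

\subsection{Supercuspidal blocks}

The results here are well known; compare \cite[\S7.2]{HM}. We use three facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The ring $\cO(\Par_G)$ acts on $i_{1!}\D(G(F))$ through the Bernstein center. On an irreducible representation it acts by evaluation at the semisimplified parameter of Harris--Taylor and Henniart \cite[Proposition IX.6.2 and Theorem IX.7.4]{FS}. This parametrization matches supercuspidals bijectively with irreducible parameters, and Bernstein blocks with connected components of $\Par_G$ \cite{HT,Hen}.
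\item\label{S2} A component $C$ of $\Par_G^{\irr}$ is a gerbe banded by $Z(\hat G)$ over a smooth affine variety \cite[\S X.2]{FS}.
\item\label{S3} The summand $W_{\mathfrak s}$ of $W_\psi$ in any Bernstein block $\mathfrak s$ is finitely generated \cite{BH}. If $\mathfrak s$ is supercuspidal, then it is generic \cite{GK}, and $W_{\mathfrak s}$ is a projective generator of $\mathfrak s$. Its endomorphism ring is the center $\mathfrak Z_{\mathfrak s}$, which is the coordinate ring of the smooth variety of irreducible representations in $\mathfrak s$ \cite{BH,Ber}.
\end{enumerate}

\begin{prop}\label{prop:sc}
The functor $c_\psi i_{1!}$ is an equivalence from the compact supercuspidal objects of $\D(G(F))$ onto the objects of $\Cohqc(\Par_G^{\irr})$ with trivial central character.
\end{prop}

\begin{proof}
Let $\mathfrak s$ be a supercuspidal block and let $C$ be the matching component. By \ref{S1}, the idempotent of $C$ acts on $\D(G(F))$ as the projector onto $\mathfrak s$. So $a_\psi(\cO_C)=i_{1!}W_{\mathfrak s}$. The induced map on endomorphism rings, $\cO(C)\to\mathfrak Z_{\mathfrak s}$, is a bijection on closed points by \ref{S1}. A bijective map of smooth connected varieties in characteristic zero is an isomorphism.

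By \ref{S2}, the sheaves on $C$ with trivial central character form the category $\D(\cO(C))$, with compact generator $\cO_C$. By \ref{S3}, $a_\psi$ is then an equivalence from this category onto $i_{1!}\D(G(F))_{\mathfrak s}$. The right adjoint $c_\psi$ commutes with idempotents and respects the gradings, so it restricts to the inverse equivalence. Now pass to compact objects, which are the coherent ones because $\cO(C)$ is regular.
\end{proof}

\section{Proof of the main theorem}

We now assume (Eis). Say that \emph{the conjecture holds for $G$} if $c_G$ restricts to an equivalence $\D(\Bun_G)^\omega\to\Cohqc(\Par_G)$.

\subsection{Basic strata and windows}

The link between the two sides is that semistability turns into the window condition.

\begin{prop}\label{prop:basic}
Suppose that the conjecture holds for $G$ and all of its standard Levi subgroups. If $b$ is basic and $\Pi$ is compact, then $c_G(i_{b!}\Pi)\in\cW_G(\delta_b)$.
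\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:crit}. Let $\lambda$ be dominant, and put $P=P_\lambda$ and $M=M_\lambda$. It suffices to consider $\cF\in\Cohqc(\Par_M)$ with a single central character $\delta'$, satisfying $\langle\lambda,\delta'\rangle<\langle\lambda,\delta_b\rangle$. Write $\cF=c_M(A)$, with $A$ compact and supported on the component of slope $\delta'$. By (Eis) and the conjecture for $G$, and since the stratum of $b$ is open,
\[
\RHom(c_G\,i_{b!}\Pi,\Es_P\cF)=\RHom(\Pi,i_b^*\Eis_{P^-!}A).
\]
By \ref{A2} and base change, this vanishes unless the bundle $b$ has a $P^-$-reduction whose $M$-bundle has slope $\delta'$.

Suppose it has one. Within each block of $G$, the subbundles of the reduction correspond to the final segments of blocks of $M$. By semistability, the sum of the entries of $\delta'-\delta_b$ over any such final segment is $\le0$. The sum over the entire block of $G$ is zero. As $\lambda$ is decreasing, summation by parts gives $\langle\lambda,\delta'-\delta_b\rangle\ge0$, a contradiction.
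\end{proof}

\subsection{The induction step}

In this subsection we assume that the conjecture holds for all proper standard Levi subgroups of $G$. For a torus this assumption is empty.

\begin{prop}\label{prop:shape}
Let $b\in\Bun_G^0$, and let $\Pi\in\D(G_b(F))$ be compact. Then
\begin{align*}
c_G(i_{b!}\Pi)&\cong\Es_{P_b}\cF&&\text{for some }\cF\in\cW_{M_b}(\delta_b),\\
c_G(i_{b\sharp}\Pi)&\cong\Es_{P_b^\sharp}\cF^\sharp&&\text{for some }\cF^\sharp\in\cW_{M_b^\sharp}(\delta_b^\sharp).
\end{align*}
Moreover, $c_G$ takes $\D(\Bun_G)^\omega$ into $\Cohqc(\Par_G)$.
\end{prop}

\begin{proof}
If $b\ne1$, then $M_b$ and $M_b^\sharp$ are proper Levi subgroups. Both formulas follow from \ref{A3}, (Eis) and Proposition~\ref{prop:basic} for these subgroups.

If $b=1$, both formulas say that $c_G(i_{1!}\Pi)\in\cW_G(0)$. We check this on the generators in \ref{A4}. For a parabolic induction, \ref{A3} and (Eis) give $\Es_P(c_M\,i^M_{1!}\Sigma)$. This lies in $\cW_G(0)$ by Proposition~\ref{prop:basic} for $M$ and Theorem~\ref{thm:orth}(i). For supercuspidal $\Pi$, Proposition~\ref{prop:sc} gives a coherent sheaf on $\Par_G^{\irr}$ with trivial central character. It lies in $\cW_G(0)$, because every cocharacter centralizing an irreducible parameter is central.

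Finally, the compact $A$ with $c_G(A)\in\Cohqc(\Par_G)$ form a thick subcategory stable under Hecke operators. It contains all compact sheaves on $\Bun_G^0$ by the above, so it is everything by \eqref{eq:move}.
\end{proof}

\begin{thm}\label{thm:ff}
The functor $c_G$ is fully faithful on $\D(\Bun_G)^\omega$.
\end{thm}

\begin{proof}
Recall that a compact $B$ is good if the map
\begin{equation}\label{eq:map}
\RHom(A,B)\to\RHom(c_GA,c_GB)
\end{equation}
is an isomorphism for all compact $A$. Good sheaves form a thick subcategory. It is stable under Hecke operators: since $c_G$ is linear over vector bundles, the map \eqref{eq:map} for $(A,T_VB)$ is identified with the map for $(T_{V^\vee}A,B)$.

By \eqref{eq:move}, it remains to show that compact sheaves $B$ on $\Bun_G^0$ are good. As $c_G$ respects the gradings, we need only test against sheaves $A$ on $\Bun_G^0$. By \ref{A1} and \ref{A4} there are three cases.

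\smallskip
\emph{Case 1: $B=i_{b!}\Pi$ with $b\ne1$.} We test against the generators of Lemma~\ref{lem:generators} for $\rho=|\delta_b|$. Proposition~\ref{prop:shape} describes their images under $c_G$, and that of $B$.
\begin{itemize}
\item Let $A=i_{b'!}\Pi'$ with $|\delta_{b'}|\le|\delta_b|$ and $b'\ne b$. Then $A$ is extended by zero from the open set $\{b''\le b'\}$, which does not contain $b$ by \eqref{eq:convex}. So the source of \eqref{eq:map} vanishes. The target vanishes by Theorem~\ref{thm:orth}(ii).
\item Let $A=i_{b'\sharp}\Pi'$ with $|\delta_{b'}|>|\delta_b|$. The source is $\RHom(\Pi',i_{b'}^*i_{b!}\Pi)=0$. The target vanishes by Theorem~\ref{thm:orth}(iii).
\item Let $A=i_{b!}\Pi'$. By \ref{A3} and (Eis), the functor $c_G\,i_{b!}$ on compact objects is
\[
\Es_{P_b}\circ\ c_{M_b}\circ i^{M_b}_{\delta_b!}
\]
up to an autoequivalence of the source. The composite $c_{M_b}\circ i^{M_b}_{\delta_b!}$ is fully faithful by induction, and it lands in $\cW_{M_b}(\delta_b)$ by Proposition~\ref{prop:basic}. On that window $\Es_{P_b}$ is fully faithful by Theorem~\ref{thm:orth}(iv). Since $i_{b!}$ is also fully faithful, \eqref{eq:map} is an isomorphism.
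\end{itemize}

\smallskip
\emph{Case 2: $B=i_{1!}\Ind_{P^-(F)}^{G(F)}\Sigma$ with $P$ proper and $\Sigma$ compact.} By Lemma~\ref{lem:hecke}, we have $B\cong i_{1!}i_1^*B'$ for a sheaf $B'=T_Vi_{b!}\Sigma'$ on $\Bun_G^0$, with $b\ne1$ and $\Sigma'$ compact. The sheaf $B'$ is good, by Case 1 and stability under Hecke operators. The cone of $B\to B'$ is a finite extension of the sheaves $i_{b'!}i_{b'}^*B'$ with $b'\ne1$, and these are good by Case 1. So $B$ is good.

\smallskip
\emph{Case 3: $B=i_{1!}\Pi$ with $\Pi$ compact and supercuspidal.} We test against the generators given by \ref{A4} and Lemma~\ref{lem:generators} for $\rho=0$. If $A$ is supercuspidal, then \eqref{eq:map} is an isomorphism by Proposition~\ref{prop:sc}. Otherwise $A$ is a proper parabolic induction on the trivial stratum, or $A=i_{b\sharp}\Pi'$ with $b\ne1$. In both cases $\RHom(A,B)=0$. By \ref{A3} and (Eis), $c_GA$ is an Eisenstein series from a proper parabolic, so it is supported on reducible parameters. Since $c_GB$ is supported on $\Par_G^{\irr}$, the target of \eqref{eq:map} vanishes too.
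\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We argue by induction on the semisimple rank of $G$. By Proposition~\ref{prop:shape} and Theorem~\ref{thm:ff}, $c_G$ embeds $\D(\Bun_G)^\omega$ fully faithfully into $\Cohqc(\Par_G)$. Its essential image is thick and stable under tensoring with representations $V$ of $\hat G$.

By Proposition~\ref{prop:sc}, the image contains the objects of $\Cohqc(\Par_G^{\irr})$ with trivial central character. Since any $\cF$ is a retract of $V^\vee\otimes V\otimes\cF$, it contains all of $\Cohqc(\Par_G^{\irr})$. By (Eis) and induction, it also contains $\Es_P\cF$ for every proper $P=MU$ and every $\cF\in\Cohqc(\Par_M)$. Proposition~\ref{prop:gen} shows that the image is everything. So the conjecture holds for $G$.

The ind-extension $\mathbf L_\psi$ is therefore an equivalence. It is $\QCoh(\Par_G)$-linear, because $c_\psi$ is linear over perfect complexes. It remains to evaluate it on $i_{1!}W_\psi$.

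By \ref{S1} and \ref{S3}, each connected component of $\Par_G$ cuts out a compact summand of $W_\psi$. Perfect complexes act on $\D(\Bun_G)$ preserving compact objects, since they are dualizable. So $a_\psi$ preserves compact objects, and $c_\psi$ preserves colimits. Hence $c_\psi\cong\Psi\circ\mathbf L_\psi$, where $\Psi\colon\IndCoh(\Par_G)\to\QCoh(\Par_G)$ is the ind-extension of the inclusion of $\Cohqc(\Par_G)$. Passing to left adjoints shows that $\mathbf L_\psi\circ a_\psi$ is the standard embedding $\QCoh(\Par_G)\subset\IndCoh(\Par_G)$. Evaluating on the structure sheaf gives $\mathbf L_\psi(i_{1!}W_\psi)\cong\cO_{\Par_G}$.
\end{proof}

\end{document}
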